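\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{aspta}{Assumption A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}

\begin{document}

\title{Predictive description length and order estimation in singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The predictive minimum description length (PMDL) principle of Rissanen and Dawid encodes each observation with the maximum likelihood estimate computed from its predecessors, and selects the model that gives the shortest code. In a regular model with $k$ parameters this code has redundancy $\frac k2\log n$. We determine its almost sure redundancy in i.i.d.\ models that may be nonconvex, non-identifiable or infinite dimensional. To first order it equals $\sum_{t<n}\Lambda_t/t-2\Lambda_n$, where $\Lambda_t$ is the log-likelihood ratio statistic. We deduce that PMDL is a strongly consistent estimator of the number of components of a Gaussian location mixture, with no penalty, no upper bound on the order, and no fixed bound on the means. Consistency is also obtained for factor analysis and latent class models, including at their singular points. In algebraic submodels of exponential families, $k$ is replaced by the statistical dimension of the tangent cone.
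\end{abstract}

\maketitle

\section{Introduction}

Suppose that i.i.d.\ observations $X_1,X_2,\ldots$ are to be described by one of the models $\M_1\subseteq\M_2\subseteq\cdots$, and that we wish to find the first model $\M_{q^\star}$ that contains their density. Rissanen \cite{Ris84,Ris86} and Dawid \cite{Daw84} proposed to judge each model by the forecasts it would have made. If $\hat f_{t,q}$ is the maximum likelihood estimate in $\M_q$ based on $X_1,\ldots,X_t$, one selects
\begin{equation}\label{eq:pmdl}
 \hat q_n=\argmin_{q}L_n(q),\qquad
 L_n(q)=-\sum_{t=1}^{n-1}\log\hat f_{t,q}(X_{t+1}).
\end{equation}
This rule is known as predictive MDL, or as the prequential plug-in criterion. The plug-in code is one of the four classical universal codes of MDL theory \cite{GR19}. As it needs neither a prior nor a count of parameters, it is a natural choice when the effective dimension of a model is unclear, and versions of it are used to measure the complexity of neural networks \cite{BO18,Fin26}.

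The theory of \eqref{eq:pmdl}, however, has been developed for models whose dimension is perfectly clear. In a regular model with $k$ parameters, $L_n$ exceeds the ideal code length by about $\frac k2\log n$. Each superfluous parameter thus costs $\frac12\log n$, and consistency follows. Results of this kind are known for autoregressions \cite{HD89}, linear and generalized linear regression \cite{Wei92,QGG96}, identifiable ARMA models \cite{Ger94}, and exponential families, where misspecification is also understood \cite{GdR05,GK10}. A general argument of Dawid \cite{Daw92} gives consistency at almost every parameter, but it presupposes that the forecasting systems are efficient and mutually singular.

Mixtures, factor analysis and latent class models lie outside this theory. When $q>q^\star$ their parameters are not identifiable, the Fisher information degenerates, and the estimate $\hat f_{t,q}$ jumps between competing local maxima. To our knowledge the consistency of PMDL has remained open in all of these models, even when the order and the parameters are bounded in advance. Penalized likelihood is much better understood. Keribin \cite{Ker00} proved its consistency for mixtures of bounded order, and Gassiat and van Handel \cite{GvH13} removed the bound on the order, as Csisz\'ar and Shields \cite{CS00} had done for Markov chains. Those proofs bound the gain from overfitting from \emph{above} and compare it with an explicit penalty. As \eqref{eq:pmdl} has no penalty, we need instead a \emph{lower} bound on the prediction error of every model that is too large, and prediction error need not increase with the model. The closest available results are those of Amari, Park and Ozeki \cite{APO01} and Watanabe \cite[Chapter 6]{Wat09}, who express the training and generalization errors of maximum likelihood at a singularity through one Gaussian field. They concern a single parametric model and give limits in law or in expectation.

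The main result of this paper is a pathwise relation between prediction and fit. Let $R_n(q)$ be the redundancy of the plug-in code and $\Lambda_t(q)$ the log-likelihood ratio statistic of $\M_q$ against the true density. We show that almost surely, and uniformly in $q$ up to an error of order $\log q$,
\begin{equation}\label{eq:informal}
 R_n(q)\approx\sum_{t<n}\frac{\Lambda_t(q)}{t}-2\Lambda_n(q).
\end{equation}
The hypotheses are an entropy bound and the requirement that densities near the truth have small log-likelihood ratios. No parametrization, convexity or tangent cone is needed. The point of \eqref{eq:informal} is that $\Lambda_t(q)$ \emph{is} monotone in $q$, so that all overfitted models can be handled by examining one convenient submodel of $\M_{q^\star+1}$. In this way we prove that PMDL is strongly consistent for Gaussian location mixtures in any dimension, with the minimum in \eqref{eq:pmdl} taken over all $q\ge1$.

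The proof writes the increments of a smoothed likelihood ratio as the mean of a forward and a backward term. This is a discrete counterpart of the Lyons--Zheng decomposition \cite{LZ88}. Forward and reverse martingales were paired in \cite{ACSZ23} to obtain upper bounds on the risk of a learning algorithm. For uniformity in $q$ we use maximal inequalities on dyadic blocks, summed over the order, as in \cite{GvH13}, whose formulation with growing parameter sets we also adopt.

Section \ref{sec:path} states the pathwise results, and section \ref{sec:order} applies them to order estimation. All proofs are collected in the appendices.

\section{Pathwise growth of the predictive code length}\label{sec:path}

\subsection{Setting and notation}

Let $\mu$ be a $\sigma$-finite measure on a space $E$. For $q,n\ge1$, let $\M_q^n$ be a nonempty set of strictly positive probability densities, nondecreasing in both $q$ and $n$, and put $\M^n=\bigcup_q\M_q^n$. The superscript allows the parameter set to grow with the sample. The observations are i.i.d.\ with density $f^\star$, and we write
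$$
 h(f)^2=\int(\sqrt f-\sqrt{f^\star})^2d\mu,\qquad
 \ell_t(f)=\sum_{i=1}^t\log f(X_i).
$$
We assume that there is an order $q^\star$ such that $f^\star\in\M_{q^\star}^n$ for large $n$, while $h$ is bounded away from zero on $\bigcup_{q<q^\star}\bigcup_n\M_q^n$.

Let $\hat f_{t,q}$ maximize $\ell_t$ over $\M_q^t$. We assume that the maximum is attained. Ties may be broken by any rule that makes $\hat f_{t,q}(x)$ a measurable function of $(X_1,\ldots,X_t,x)$. The code length $L_n(q)$ is given by \eqref{eq:pmdl}. The \emph{redundancy} and the \emph{cumulative risk} are
$$
 R_n(q)=\sum_{t=1}^{n-1}\log\frac{f^\star(X_{t+1})}{\hat f_{t,q}(X_{t+1})},\qquad
 U_n(q)=\sum_{t=1}^{n-1}2h(\hat f_{t,q})^2 .
$$
Note that $L_n(q)-R_n(q)$ does not depend on $q$. The likelihood ratio statistic and its logarithmic sum are
$$
 \Lambda_t(q)=\ell_t(\hat f_{t,q})-\ell_t(f^\star),\qquad
 A_n(q)=\sum_{t=1}^{n-1}\frac{\Lambda_t(q)}{t}.
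$$

\begin{example}[Gaussian location mixtures]\label{ex:mix}
Let $f_0$ be the standard normal density on $\R^d$, let $T(n)$ be a nondecreasing sequence, and put
$$
 \M_q^n=\Bigg\{\sum_{i=1}^q\pi_if_0(\cdot-\theta_i):
 \pi_i\ge0,\ \sum_{i=1}^q\pi_i=1,\ |\theta_i|\le T(n)\Bigg\}.
$$
The order is the number of components of $f^\star$, and $\M^n$ is infinite dimensional. We return to this example in section \ref{sec:mix}.
\end{example}

\subsection{Redundancy and the likelihood ratio}

Our hypothesis involves only the union $\M^n$ of the models.

\begin{aspta}
There are sets $E_n\subseteq E$, a constant $\kappa>0$ and a nondecreasing sequence $H_n\ge1$ with the following properties. We write $\|g\|_n=\sup_{E_n}|g|$. Properties (2)--(4), and the bounds $\log n\le H_n\le n^{1/5}$, are required only for large $n$.
\begin{enumerate}
\item $\sup_{f\in\M^n}|\log f(x)|<\infty$ for every $n$ and $x$.
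\item $\int_{E\setminus E_n}f\,d\mu\le n^{-3}$ for all $f\in\M^n$.
\item There is a set $\mathcal N_n\subseteq\M^n$ with at most $e^{H_n}$ elements such that each $f\in\M^n$ satisfies $\|\log(f/g)\|_n\le n^{-3}$ for some $g\in\mathcal N_n$.
\item $\|\log(f/f^\star)\|_n\le n^{-\kappa}H_n^{-3}$ for all $f\in\M^n$ with $h(f)^2\le40H_n/n$.
\end{enumerate}
\end{aspta}

Condition (4) says that no single observation has much influence on the likelihood near $f^\star$. One half of our result also requires that the models eventually stop growing near $f^\star$.

\begin{defn}
A set $\mathcal Q$ of orders is \emph{stable} if there are $n_0$ and $\rho>0$ such that $\{f\in\M_q^n:h(f)\le\rho\}\subseteq\M_q^{n_0}$ for all $n$ and all $q\in\mathcal Q$.
\end{defn}

If the models do not depend on $n$, every set of orders is stable.

\begin{thm}\label{thm:main}
Let Assumption A hold, let $\mathcal Q$ be a stable set of orders (possibly empty), and let $0<\varepsilon<1$. There are a constant $C_\varepsilon$ and an a.s.\ finite random variable $\Xi$ such that, with
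$$
 \Delta_n(q)=C_\varepsilon\log(qH_{2n})+\Xi,
$$
we have almost surely, for all $n\ge2$ and $q\ge q^\star$,
\begin{align}
 |R_n(q)-U_n(q)|&\le\varepsilon U_n(q)+\Delta_n(q),\label{eq:RU}\\
 A_n(q)-2\Lambda_n(q)&\le(1+\varepsilon)U_n(q)+\Delta_n(q),\label{eq:lower}\\
 A_n(q)-2\Lambda_n(q)&\ge(1-\varepsilon)U_n(q)-\Delta_n(q)\qquad\text{if }q\in\mathcal Q.\label{eq:upper}
\end{align}
\end{thm}

Theorem \ref{thm:main} is proved in Appendix \ref{app:main}. In our applications $H_n$ is a power of $\log n$, so that $\Delta_n(q)=O(\log\log n+\log q)$.

\begin{rem}
The formula can be explained as follows. For a fixed model,
$$
 \log\frac{\hat f_{t}}{f^\star}(X_{t+1})\le\Lambda_{t+1}-\Lambda_t\le\log\frac{\hat f_{t+1}}{f^\star}(X_{t+1}).
$$
The left sides sum to $-R_n$. By exchangeability, the right side has conditional mean $\Lambda_{t+1}/(t+1)$ given the unordered sample. If the increment were the midpoint of its two bounds, we would get $2\Lambda_n\approx-R_n+A_n$. The midpoint rule fails whenever the maximizer jumps, and the proof consists in showing that it holds on average.
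\end{rem}

\begin{rem}
When $\Lambda_n$ is negligible against $A_n$, the theorem says that the risk $2h(\hat f_t)^2$ and the empirical gain $\Lambda_t/t$ have equivalent partial sums. The approximate equality of such quantities underlies the slope heuristics \cite{BM07,AM09}. The term $2\Lambda_n$ cannot be dropped in general: if a stable model satisfies Assumption A and $\Lambda_n\sim cn^\alpha$ with $c,\alpha>0$, then $R_n\sim(\alpha^{-1}-2)\Lambda_n$.
\end{rem}

If the entropy is subpolynomial, the negative term can be removed by shortening the sum. This gives a lower bound whose main term is monotone in the model.

\begin{cor}\label{cor:lower}
Let Assumption A hold with $H_n=n^{o(1)}$, and let $0<\varepsilon<1$. There is a constant $C_\varepsilon$ such that almost surely, for all large $n$ and simultaneously for all $q\ge q^\star$,
$$
 R_n(q)\ge(1-\varepsilon)A_{\lceil n^{1-\varepsilon}\rceil}(q)-\varepsilon\log n-C_\varepsilon\log q .
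$$
\end{cor}

The proof is at the end of Appendix \ref{app:main}.

\subsection{Exact rates}

The \emph{tangent cone} $\Cone$ of a set $\Theta\subseteq\R^k$ at $\xi^\star\in\Theta$ consists of all limits of $(\xi_j-\xi^\star)/s_j$ with $\xi_j\in\Theta$ and $s_j\downarrow0$. The set is \emph{Chernoff regular} at $\xi^\star$ if every element of $\Cone$ is such a limit along every sequence $s_j\downarrow0$. Semi-algebraic sets, and hence their diffeomorphic images, are Chernoff regular at each of their points \cite[Lemma 3.3]{Drt09}. Given a Fisher information matrix $I$, define
$$
 \delta(\Cone)=\E\big[|Z|^2-\mathrm{dist}(Z,I^{1/2}\Cone)^2\big],\qquad Z\sim N(0,\mathrm{Id}).
$$
For convex cones this is the statistical dimension of \cite{ALMT14}, and we keep the name in general. It equals the dimension when $\Cone$ is a linear space.

\begin{thm}\label{thm:exact}
Let $f_\xi(x)\propto e^{\langle\xi,Y(x)\rangle}$ be a minimal exponential family with open natural parameter space $\Omega\subseteq\R^k$. Consider the single model $\{f_\xi:\xi\in\Theta\}$ with $\Theta\subset\Omega$ compact, and let $f^\star=f_{\xi^\star}$. Suppose that $\Theta$ is Chernoff regular at $\xi^\star\in\Theta$ with tangent cone $\Cone$, and let $I$ be the Fisher information at $\xi^\star$. Then
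$$
 \lim_{n\to\infty}\frac{R_n}{\log n}=\lim_{n\to\infty}\frac{A_n}{\log n}=\frac{\delta(\Cone)}2\quad\text{a.s.}
$$
\end{thm}

Theorem \ref{thm:exact} is proved in Appendix \ref{app:exact}. Its constant is the one suggested by the fixed-sample theory of \cite{APO01,Wat09}, and it can exceed half the number of parameters. For instance, let the observations be $p\times p$ matrices with independent normal entries of unit variance, and let the model consist of the mean matrices of rank at most one in a ball about the origin. If the true mean is zero, then $\delta(\Cone)=\E\|Z\|_{\rm op}^2=(4+o(1))p$ for large $p$, although the model has dimension $2p-1$.

\section{Strong consistency of predictive MDL}\label{sec:order}

\subsection{A general criterion}

The next result reduces consistency to a comparison of the likelihood ratios of the orders $q^\star$ and $q^\star+1$. Larger orders need not be examined.

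\begin{thm}\label{thm:consist}
Let Assumption A hold with $H_n=n^{o(1)}$, and let $\{q^\star\}$ be stable. Suppose there are constants $\alpha<\alpha'$ such that
$$
 \limsup_{n\to\infty}\frac{A_n(q^\star)}{\log n}\le\alpha,\qquad
 \liminf_{n\to\infty}\frac{A_n(q^\star+1)}{\log n}\ge\alpha'\quad\text{a.s.}
$$
Then for every sequence $Q_n>q^\star$ with $Q_n=n^{o(1)}$,
$$
 \liminf_{n\to\infty}\ \min_{q\le Q_n,\,q\ne q^\star}\frac{L_n(q)-L_n(q^\star)}{\log n}\ge\alpha'-\alpha\quad\text{a.s.}
$$
\end{thm}

The proof is given in Appendix \ref{app:consist}. In the two applications below, the restriction $q\le Q_n$ disappears.

\subsection{Factor analysis and latent class models}

Fix a small constant $c>0$. In \emph{factor analysis} the data are $N(0,\Sigma)$ in $\R^p$, and
$$
 \Theta_q=\{\Psi+BB^\top:\Psi\succeq0\text{ diagonal},\ B\in\R^{p\times q}\}.
$$
The model $\M_q$ consists of the laws with $\Sigma\in\Theta_q$ whose eigenvalues lie in $[c,1/c]$. In a \emph{latent class model}, $E$ is a finite product set and $\Theta_q$ is the set of mixtures of $q$ product distributions. The model $\M_q$ consists of the members of $\Theta_q$ whose probabilities are all at least $c$. In both cases we suppose that the true distribution satisfies the bounds involving $c$ strictly. The models stop growing at a finite order, and \eqref{eq:pmdl} is minimized up to that order.

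\begin{prop}\label{prop:latent}
In both families, suppose that $\Theta_{q^\star}$ has empty interior in the space of covariance matrices, respectively of distributions on $E$. Then $\hat q_n\to q^\star$ a.s.
\end{prop}

No genericity is assumed. The true parameters need not be identifiable, and the truth may be a singular or boundary point of $\Theta_{q^\star}$. The proof is in Appendix \ref{app:consist}.

\subsection{Gaussian location mixtures}\label{sec:mix}

Consider Example \ref{ex:mix}, with $f^\star=\sum_{i\le q^\star}\pi_i^\star f_0(\cdot-\theta_i^\star)$ for positive weights and distinct means.

\begin{thm}\label{thm:mix}
Suppose that $T(n)=o(\sqrt{\log n})$ and $\lim_nT(n)>\max_i|\theta_i^\star|$. Then almost surely
$$
 \lim_{n\to\infty}\frac{R_n(q^\star)}{\log n}=\frac{q^\star(d+1)-1}2,\qquad
 \liminf_{n\to\infty}\ \inf_{q\ge1,\,q\ne q^\star}\frac{L_n(q)-L_n(q^\star)}{\log n}\ge\frac14 .
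$$
In particular, for all large $n$ the order $q^\star$ is the unique minimizer of $L_n(q)$ over all $q\ge1$.
\end{thm}

Theorem \ref{thm:mix} is proved in Appendix \ref{app:mix}. It covers a fixed bounded parameter set. It also covers every $T(n)\uparrow\infty$ with $T(n)=o(\sqrt{\log n})$, in which case one estimator is consistent at every finite mixture. This is the range of cutoffs for which BIC is shown to be consistent in \cite{GvH13}. We do not treat completely unrestricted means. A component can then be fitted to a single extreme observation, and Assumption A fails.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We may assume that $\kappa\le1/5$. Fix $0<\lambda\le1$ and $|\eta|\le1/4$. The letter $C$ and the symbol $O(\cdot)$ denote constants that depend at most on $\kappa$. The letter $\Xi$ denotes a.s.\ finite random variables that may depend on $\lambda$ and $\eta$, but not on $n$ or $q$. Both may change from line to line. Put
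$$
 r_f=\log(f/f^\star),\qquad J(f)=2h(f)^2,\qquad
 \Phi_s(f)=\sum_{i=1}^sr_f(X_i)-\eta sJ(f).
$$
To a time $t$ we associate the power of two $N$ with $N/2\le t<N$, and we write
$$
 H=H_N,\qquad b=N^{-\kappa}H^{-3},\qquad\gamma=N^{-\kappa/3},\qquad\beta=H/\gamma .
$$
We consider only $t\ge t_0$, where $t_0$ is a sufficiently large deterministic power of two. Then
$$
 H/N\le b,\qquad bH\le\gamma,\qquad\beta b\le1,\qquad\beta^2bH=\gamma .
$$
Errors of size $O(\gamma/N)$ per time step, or $O(\gamma)$ per dyadic block, have a bounded sum.

We call $f\in\M^N$ \emph{local} if $h(f)^2\le40H/N$, and then put $\bar r_f=r_f\mathbf 1_{E_N}$. We call $f,g\in\M^N$ \emph{neighbors} if $\|\log(f/g)\|_N\le N^{-3}$. The first lemma is a standard localization by Hellinger affinities, cf.\ \cite{WS95}.

\begin{lem}\label{lem:local}
Neighbors satisfy $|h(f)^2-h(g)^2|\le3N^{-3}$, and every local $f$ satisfies
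\begin{equation}\label{eq:moments}
 |\bar r_f|\le b,\qquad\E\,\bar r_f(X_1)=-J(f)+O(\gamma/N),\qquad\E\,\bar r_f(X_1)^2\le CJ(f).
\end{equation}
Almost surely there is a power of two $\tau\ge t_0$ such that, for all dyadic $N>\tau$, all $N/2\le s\le N$ and all $|\eta|\le1/4$, we have $X_1,\ldots,X_N\in E_N$ and
\begin{align}
 |\Phi_s(f)-\Phi_s(g)|&\le3N^{-2}&&\text{for neighbors }f,g,\label{eq:nbr}\\
 \Phi_s(f)&\le7H-sh(f)^2/2&&\text{for }f\in\M^N,\label{eq:loc}\\
 \frac1s\sum_{i=1}^s\bar r_g(X_i)^2&\le CJ(g)+O(\gamma/N)&&\text{for local }g\in\mathcal N_N.\label{eq:emp}
\end{align}
\end{lem}

\begin{proof}
Recall that $h(f)^2=2-2\int\sqrt{ff^\star}$. By A(2) and Cauchy--Schwarz, the complement of $E_N$ contributes at most $N^{-3}$ to this integral. For neighbors we therefore have $\int\sqrt{ff^\star}\ge(1-N^{-3}/2)(\int\sqrt{gf^\star}-N^{-3})$, which gives the first claim.

Let $f$ be local and put $w=\sqrt{f/f^\star}-1$. Then $\E w=-h(f)^2/2$ and $\E w^2=h(f)^2$, and the complement of $E_N$ contributes $O(N^{-3})$ to each expectation. On $E_N$, A(4) gives $|r_f|\le b$ and $r_f=2w-w^2+O(bw^2)$. As $bJ(f)=O(\gamma/N)$, we obtain \eqref{eq:moments}.

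The probability that one of $X_1,\ldots,X_N$ falls outside $E_N$ is at most $N^{-2}$. For $g\in\mathcal N_N$, the process $\exp\frac12\{\sum_{i\le s}r_g(X_i)+sh(g)^2\}$ is a supermartingale. If $g$ is local, so is $\exp\sum_{i\le s}\{\bar r_g(X_i)^2-2\E\bar r_g^2\}/b^2$, because $e^y\le1+2y$ on $[0,1]$. By the maximal inequality and a union bound, none of these processes ever exceeds $e^{3H}$, except on an event of probability at most $2e^{-2H}\le2N^{-2}$. We apply the Borel--Cantelli lemma. Then \eqref{eq:nbr} follows from the first claim, and \eqref{eq:emp} from the second supermartingale. The first supermartingale gives $\sum_{i\le s}r_f(X_i)+sh(f)^2\le6H+4N^{-2}$ for all $f\in\M^N$, on passing to a neighbor in $\mathcal N_N$. This implies \eqref{eq:loc}.
\end{proof}

By \eqref{eq:loc}, any $f\in\M^N$ with $\Phi_s(f)\ge-1$ has $h(f)^2\le32H/N$, so $f$ and its neighbors are local. Taking $\eta=0$, we find that
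\begin{equation}\label{eq:mleloc}
 \hat f_{t,q}\text{ is local and }0\le\Lambda_t(q)\le7H\qquad\text{for all }t\ge\tau,\ q\ge q^\star .
\end{equation}
We also need a well-known martingale inequality.

\begin{lem}\label{lem:mart}
For each pair of positive integers $(q,i)$, let $(\xi_t)$ be a martingale difference sequence in some filtration, with $|\xi_t|\le1$ and conditional variances $\sigma_t^2$. Then almost surely, for all $q,i,n$,
$$
 \Big|\sum_{t\le n}\xi_t\Big|\le\lambda\sum_{t\le n}\sigma_t^2+\frac2\lambda\log(qi)+\Xi .
$$
\end{lem}

\begin{proof}
As $e^y\le1+y+y^2$ for $|y|\le1$, the processes $\exp\sum_{t\le n}(\pm\lambda\xi_t-\lambda^2\sigma_t^2)$ are supermartingales. Each of them exceeds $(qi)^2x$ at some time with probability at most $(qi)^{-2}/x$. Sum over $q,i$ and let $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We drop $q\ge q^\star$ from the notation. By A(1), the terms with $t\le\tau$ contribute at most $\Xi$ to each quantity in the theorem, so we may suppose that $n>\tau$. Unless indicated otherwise, sums over $t$ run over $\tau\le t<n$.

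\textbf{Step 1} (\emph{smoothing}).
Let $S_t$ be the set of local $g\in\mathcal N_N$ that have a neighbor in $\M_q^t$. It is deterministic, and it is nonempty because $f^\star\in\M_q^t$. Put $u_g=\bar r_g-\eta J(g)$. By \eqref{eq:moments},
\begin{equation}\label{eq:u}
 |u_g|\le Cb,\qquad\E u_g=-(1+\eta)J(g)+O(\gamma/N),\qquad\E u_g^2\le CJ(g)\le CH/N .
\end{equation}
For $0\le a\le1$ define
$$
 W_g(a)=\sum_{i=1}^tu_g(X_i)+a\,u_g(X_{t+1}),\qquad
 \psi_t(a)=\frac1\beta\log\sum_{g\in S_t}e^{\beta W_g(a)} .
$$
Let $\pi_{t,a}$ denote averaging over $g\in S_t$ with weights proportional to $e^{\beta W_g(a)}$. As $\beta b\le1$, the weights for different values of $a$ agree up to a factor $C$. As $\log|S_t|\le H=\beta\gamma$, both $\psi_t(a)$ and $\pi_{t,a}(W(a))$ are within $\gamma$ of $\max_gW_g(a)$.

Put $\phi_t=\sup_{\M_q^t}\Phi_t$ and $\phi_t^+=\sup_{\M_q^t}\Phi_{t+1}$. These suprema are nonnegative. For $t\ge\tau$ they are at most $7H$, and every near-maximizer has a neighbor in $S_t$. Hence \eqref{eq:nbr} gives, for $t\ge\tau$,
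\begin{equation}\label{eq:gibbs}
 \psi_t(0),\ \pi_{t,0}(W(0))=\phi_t+O(\gamma),\qquad
 \psi_t(1),\ \pi_{t,1}(W(1))=\phi_t^++O(\gamma).
\end{equation}
Since $|\psi_t'|\le Cb$, it follows that $\phi_t^+=\phi_t+O(\gamma)$.

Now consider $D_n=\sum_t\{\psi_t(1)-\psi_t(0)\}$. Inside a dyadic block we have $S_t\subseteq S_{t+1}$, so $\psi_t(1)\le\psi_{t+1}(0)$. At the end of a block the same inequality holds up to $O(\gamma)$, by \eqref{eq:gibbs} and $\phi_t^+\le\phi_{t+1}$. For $q\in\mathcal Q$, enlarge $\tau$ so that $\tau\ge n_0$ and $41H_N/N\le\rho^2$ for $N>\tau$. Then $S_t$ is constant on each block and $\phi_t^+=\phi_{t+1}$, so these inequalities become equalities, again up to $O(\gamma)$ at the end of a block. Telescoping, and using $0\le\phi_\tau\le7H_{2\tau}$, we obtain
\begin{equation}\label{eq:tele}
 D_n\le\phi_n+\Xi,\qquad\text{and}\qquad D_n\ge\phi_n-\Xi\quad\text{if }q\in\mathcal Q .
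\end{equation}

\textbf{Step 2} (\emph{the forward martingale}).
We have $\psi_t'(a)=\pi_{t,a}(u(X_{t+1}))$, and $\psi_t'''(a)$ is $\beta^2$ times the third central moment of $u_g(X_{t+1})$ under $\pi_{t,a}$. Define
$$
 y_t=\psi_t'(1),\qquad\zeta_t=2\{\psi_t(1)-\psi_t(0)\}-y_t,\qquad j_t=\pi_{t,0}(J).
$$
The error bound for the trapezoid rule gives
$$
 |\zeta_t-\psi_t'(0)|\le\tfrac16\sup_a|\psi_t'''(a)|\le C\beta^2b\,\pi_{t,0}(u(X_{t+1})^2).
$$
Moreover $|\zeta_t|\le C\pi_{t,0}(|u(X_{t+1})|)\le Cb$. The weights $\pi_{t,0}$ are measurable with respect to $\mathcal F_t=\sigma(X_1,\ldots,X_t)$. Thus \eqref{eq:u} and $\beta^2bH=\gamma$ give
$$
 \E[\zeta_t|\mathcal F_t]=-(1+\eta)j_t+O(\gamma/N),\qquad\E[\zeta_t^2|\mathcal F_t]\le Cj_t .
$$
Apply Lemma \ref{lem:mart} from time $t_0$, and absorb the bounded terms with $t<\tau$ into $\Xi$. Writing $\mathcal J_n=\sum_tj_t$, we obtain
\begin{equation}\label{eq:fwd}
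 \Big|\sum_t\zeta_t+(1+\eta)\mathcal J_n\Big|\le C\lambda\mathcal J_n+\frac2\lambda\log q+\Xi .
\end{equation}

\textbf{Step 3} (\emph{the reverse martingale}).
Let $\mathcal G_s$ be generated by the symmetric functions of $(X_1,\ldots,X_s)$ and by $X_{s+1},X_{s+2},\ldots$ These $\sigma$-fields decrease in $s$. The variable $y_t$ is $\mathcal G_t$-measurable, and the weights $\pi_{t,1}$ are $\mathcal G_{t+1}$-measurable. By exchangeability,
$$
 m_t:=\E[y_t|\mathcal G_{t+1}]=\frac{\pi_{t,1}(W(1))}{t+1},\qquad
 \E[y_t^2|\mathcal G_{t+1}]\le v_t:=\pi_{t,1}\Bigg(\frac1{t+1}\sum_{i=1}^{t+1}u(X_i)^2\Bigg).
$$
For $t\ge\tau$, \eqref{eq:gibbs} and \eqref{eq:emp} show that
$$
 m_t=\frac{\phi_t}t+O(\gamma/N),\qquad v_t\le Cj_t+O(\gamma/N)\le CH/N .
$$

A reverse martingale starts at its terminal time, so we discretize that time. In each interval $(N/2,N]$ choose at most $H_N+1$ integers, including $N$, such that every integer of the interval is at most $N/H_N$ below a chosen one. List all chosen integers as $n_1<n_2<\cdots$. For each $i$, the variables $y_t-m_t$ with $t=n_i-1,n_i-2,\ldots,t_0$ are martingale differences. By Lemma \ref{lem:mart}, for all $q,i$ and $t_0\le s\le n_i$,
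$$
 \Big|\sum_{s\le t<n_i}(y_t-m_t)\Big|\le\lambda\sum_{s\le t<n_i}v_t+\frac2\lambda\log(qi)+\Xi .
$$
Given $n$, let $n_i$ be the first chosen integer with $n_i\ge n$. Then $\sum_{n\le t<n_i}v_t\le C$ and $i\le(H_{2n}+1)\log_2(2n)\le CH_{2n}^2$. Using the last display with $s=\tau$ and with $s=n$, we get
\begin{equation}\label{eq:bwd}
 \Big|\sum_ty_t-\sum_t\frac{\phi_t}t\Big|\le C\lambda\mathcal J_n+\frac C\lambda\log(qH_{2n})+\Xi .
\end{equation}
As $2D_n=\sum_t(\zeta_t+y_t)$, the bounds \eqref{eq:fwd} and \eqref{eq:bwd} yield
\begin{equation}\label{eq:key}
 \Big|\sum_t\frac{\phi_t}t-2D_n-(1+\eta)\mathcal J_n\Big|\le C\lambda\mathcal J_n+\frac C\lambda\log(qH_{2n})+\Xi .
\end{equation}

\textbf{Step 4} (\emph{return to the maximizer}).
The smoothed weights need not concentrate near $\hat f_t$. The tilt $\eta$ was introduced to compare their risks nonetheless. Let $t\ge\tau$. Every $g\in S_t$ has a neighbor in $\M_q^t$, so $\sum_{i\le t}r_g(X_i)\le\Lambda_t+N^{-2}$. Together with \eqref{eq:gibbs} and $\phi_t\ge\Phi_t(\hat f_t)$, this gives
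\begin{equation}\label{eq:tilt}
 \Lambda_t-\eta tJ(\hat f_t)\le\phi_t\le\Lambda_t-\eta tj_t+O(\gamma).
\end{equation}
In particular, $\eta\{j_t-J(\hat f_t)\}\le O(\gamma/N)$.

First let $\eta>0$. Then $\mathcal J_n\le U_n+\Xi$ and $\phi_n\le\Lambda_n$, and \eqref{eq:tilt} gives $A_n\le\sum_t\phi_t/t+\eta U_n+\Xi$. By \eqref{eq:tele} and \eqref{eq:key},
\begin{align*}
 A_n-2\Lambda_n&\le\sum_t\frac{\phi_t}t-2D_n+\eta U_n+\Xi\\
 &\le(1+2\eta+C\lambda)U_n+\frac C\lambda\log(qH_{2n})+\Xi .
\end{align*}
Next let $\eta<0$ and $q\in\mathcal Q$. Then $\mathcal J_n\ge U_n-\Xi$ and $\phi_n\ge\Lambda_n$, and \eqref{eq:tilt} gives $A_n\ge\sum_t\phi_t/t-|\eta|\mathcal J_n-\Xi$. In the same way,
\begin{align*}
 A_n-2\Lambda_n&\ge\sum_t\frac{\phi_t}t-2D_n-|\eta|\mathcal J_n-\Xi\\
 &\ge(1-2|\eta|-C\lambda)\mathcal J_n-\frac C\lambda\log(qH_{2n})-\Xi .
\end{align*}
Choosing $|\eta|$ and $\lambda$ small proves \eqref{eq:lower} and \eqref{eq:upper}.

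\textbf{Step 5} (\emph{risk and code length}).
For $t\ge t_0$, let $z_t=\bar r_{\hat f_t}(X_{t+1})$ if $\hat f_t$ is local, and $z_t=0$ otherwise. Apply Lemma \ref{lem:mart} to $z_t-\E[z_t|\mathcal F_t]$. For $t\ge\tau$, \eqref{eq:mleloc} and \eqref{eq:moments} show that $z_t=r_{\hat f_t}(X_{t+1})$, with conditional mean $-J(\hat f_t)+O(\gamma/N)$ and conditional variance at most $CJ(\hat f_t)$. Hence $|R_n-U_n|\le C\lambda U_n+\frac2\lambda\log q+\Xi$, which proves \eqref{eq:RU}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Put $B_m=1+\sum_{\tau\le t<m}\Lambda_t(q)/t$. By \eqref{eq:mleloc}, this sequence is nondecreasing and $B_n\le1+7H_{2n}(1+\log n)=n^{o(1)}$, uniformly in $q$. Also $|B_m-A_m(q)|\le\Xi$ for $m\ge\tau$. If $\Lambda_m(q)>\varepsilon B_m/8$ held for all $m\in[n^{1-\varepsilon},n]$, then $B_{m+1}\ge(1+\varepsilon/(8m))B_m$ throughout this range, and $B_n$ would be at least of order $n^{\varepsilon^2/8}$. So for large $n$ and every $q$ there is an $m$ in this range with $\Lambda_m(q)\le\varepsilon B_m/8$.

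Apply Theorem \ref{thm:main} with $\varepsilon/8$ in place of $\varepsilon$, using \eqref{eq:RU} at time $n$ and \eqref{eq:lower} at time $m$. As $U_n\ge U_m$, we get
$$
 R_n(q)\ge\frac{(1-\varepsilon/8)(1-\varepsilon/4)}{1+\varepsilon/8}B_m-2\Delta_n(q)-\Xi .
$$
The coefficient of $B_m$ is at least $1-\varepsilon$. It remains to note that $B_m\ge B_{\lceil n^{1-\varepsilon}\rceil}$ and $\log H_{2n}=o(\log n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

The following lemma combines Chernoff's expansion \cite{Che54} with the usual proof of the almost sure central limit theorem \cite{LP90}.

\begin{lem}\label{lem:asclt}
Let $V\subset\R^k$ be a compact convex set containing $0$, and let $(p_\xi)_{\xi\in V}$ be positive densities with $p_0=f^\star$. Suppose that $\xi\mapsto\log p_\xi(x)$ is $C^3$, and that its derivatives of orders one to three are bounded on $V$ by a function in $L^4(f^\star d\mu)$. Suppose that at $\xi=0$ the score has mean zero and nonsingular covariance $I$, and the Hessian has mean $-I$. Let $\Theta\subseteq V$ be Chernoff regular at $0\in\Theta$ with tangent cone $\Cone$, and put
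$$
 \Lambda_t^\rho=\sup\{\ell_t(p_\xi)-\ell_t(f^\star):\xi\in\Theta,\ |\xi|\le\rho\}.
$$
Then for all sufficiently small $\rho>0$, we have $\sum_{t<n}\Lambda_t^\rho/t=\{\delta(\Cone)/2+o(1)\}\log n$ a.s.
\end{lem}

\begin{proof}
Let $Z_t$ be the sum of the first $t$ scores multiplied by $(tI)^{-1/2}$, and write $v=(tI)^{1/2}\xi$. By Taylor's formula and the law of large numbers, almost surely and uniformly in $\xi$,
$$
 \ell_t(p_\xi)-\ell_t(f^\star)=\langle Z_t,v\rangle-\tfrac12|v|^2+\{o(1)+O(|\xi|)\}|v|^2 ,
$$
where the constant in $O(\cdot)$ is deterministic. If $\rho$ is small, then eventually only $|v|\le4|Z_t|$ contributes to the supremum. Since $Z_t/\sqrt t\to0$, Chernoff regularity gives $\Lambda_t^\rho=\Gamma(Z_t)+o(|Z_t|^2)$, where
$$
 \Gamma(z)=\sup_{v\in I^{1/2}\Cone}\{\langle z,v\rangle-\tfrac12|v|^2\}=\tfrac12\{|z|^2-\mathrm{dist}(z,I^{1/2}\Cone)^2\}.
$$

We have $0\le\Gamma(z)\le|z|^2/2$ and $|\Gamma(z)-\Gamma(z')|\le|z-z'|(|z|+|z'|)$. For $s\le t$, the vector $Z_t-\sqrt{s/t}\,Z_s$ is independent of $Z_s$. As $\sup_t\E|Z_t|^4<\infty$, it follows that $\mathrm{Cov}(\Gamma(Z_s),\Gamma(Z_t))=O(\sqrt{s/t})$. Thus $\sum_{t<n}\Gamma(Z_t)/t$ has variance $O(\log n)$. By the central limit theorem and uniform integrability, its mean is $\{\delta(\Cone)/2+o(1)\}\log n$. Chebyshev's inequality and the Borel--Cantelli lemma give the almost sure asymptotics along $n=\lceil e^{j^2}\rceil$, and monotonicity extends them to all $n$. The same argument gives $\sum_{t<n}|Z_t|^2/t=O(\log n)$ a.s., which disposes of the error term.
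\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
As $\Theta$ is a compact subset of $\Omega$, the variable $|Y|$ has an exponential moment that is bounded over $\Theta$. Hence A(2) holds for $E_n=\{|Y|\le K\log n\}$ with $K$ large. On $\Theta$ we have $\|\log(f_\xi/f_{\xi'})\|_n\le K'|\xi-\xi'|\log n$ and $h(f_\xi)\ge|\xi-\xi^\star|/K'$ for some $K'$. So Assumption A holds with $\kappa=1/5$ and $H_n$ of order $\log n$.

By \eqref{eq:mleloc} the estimated parameter converges to $\xi^\star$. Thus $\Lambda_t=\Lambda_t^\rho$ eventually, where Lemma \ref{lem:asclt} is applied to $p_\xi=f_{\xi^\star+\xi}$ on a small ball. This gives the limit of $A_n/\log n$. The upper bound on $R_n$ follows from \eqref{eq:RU}, \eqref{eq:upper} and $\Lambda_n\ge0$, and the lower bound from Corollary \ref{cor:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:consist}}\label{app:consist}

\begin{proof}[Proof of Theorem \ref{thm:consist}]
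By \eqref{eq:RU}, \eqref{eq:upper} and $\Lambda_n(q^\star)\ge0$ for large $n$, we have $\limsup_nR_n(q^\star)/\log n\le\alpha$.

For $q>q^\star$ we have $A_m(q)\ge A_m(q^\star+1)$ for every $m$. As $\log Q_n=o(\log n)$, Corollary \ref{cor:lower} with $\varepsilon\downarrow0$ gives
$$
 \liminf_{n\to\infty}\min_{q^\star<q\le Q_n}\frac{R_n(q)}{\log n}\ge\alpha' .
$$

Finally, let $q<q^\star$. The process $e^{-R_n(q)/2}\prod_{t<n}\{1-h(\hat f_{t,q})^2/2\}^{-1}$ is a nonnegative martingale, so it is a.s.\ bounded. Therefore $R_n(q)\ge\sum_{t<n}h(\hat f_{t,q})^2-\Xi$, and this grows linearly in $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:latent}]
The models are compact semi-algebraic sets in the mean parametrization of an exponential family. So Theorem \ref{thm:exact} applies to each $q\ge q^\star$, and Assumption A holds for the largest model. Let $\Cone_q$ be the tangent cone of $\Theta_q$ at the truth. The bounds involving $c$ do not affect it. If the closed cones $\Cone_{q^\star}\subseteq\Cone_{q^\star+1}$ differ, then $\delta(\Cone_{q^\star})<\delta(\Cone_{q^\star+1})$, and Theorem \ref{thm:consist} completes the proof.

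Adding a factor or a class with vanishing weight shows that $\Cone_{q^\star}+v\subseteq\Cone_{q^\star+1}$. Here $v$ is any matrix $ww^\top$ in the first family, and any nonnegative multiple of $\mathbf 1_{\{x\}}-f^\star$, $x\in E$, in the second. If the two cones were equal, $\Cone_{q^\star}$ would contain all finite sums of such $v$, and so would have nonempty interior. But a semi-algebraic set with empty interior lies in the zero set of a nonzero polynomial. Its tangent cone then lies in the zero set of the lowest-order homogeneous part of that polynomial, expanded about the truth. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:mix}}\label{app:mix}

We use two classical inequalities for a polynomial $P$ of degree at most $m$ on $\R^d$. The Remez inequality of Brudnyi and Ganzburg \cite{BG73} states that
$$
 \sup_K|P|\le(4d\,|K|/|F|)^m\sup_F|P|
$$
for a convex body $K$ and a measurable set $F\subseteq K$ of positive volume. Kellogg's inequality \cite{Kel28} states that $\sup|\nabla P|\le m^2r^{-1}\sup|P|$ on a ball of radius $r$.

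For a signed measure $\sigma$ on $\{|\theta|\le T(n)\}$ of total variation at most $2$, put
$$
 g_\sigma(x)=\int e^{\langle\theta,x\rangle-|\theta|^2/2}\sigma(d\theta).
$$
The mixture with mixing distribution $G$ is $f_G=f_0g_G$, and we write $f^\star=f_{G^\star}$. Let $E_n$ and $B_n$ be the centered balls of radii $\varrho_n=3\sqrt{\log n}$ and $\varrho_n/10$. Choose $c\in(0,1]$ with $c\log(8d\cdot10^d)\le0.01$, and let $m=\lfloor c\log n\rfloor$. Let $P_\sigma$ be the Taylor polynomial of $g_\sigma$ of degree $m$ at the origin. Since $T(n)\varrho_n=o(\log n)$, we have for large $n$
\begin{equation}\label{eq:taylor}
 \|g_\sigma-P_\sigma\|_n\le2e^{T(n)\varrho_n}\Big(\frac{eT(n)\varrho_n}{m+1}\Big)^{m+1}\le n^{-20},
\end{equation}
and $n^{-0.01}\le g_G\le n^{0.01}$ on $E_n$ for probability measures $G$. The Remez inequality gives
\begin{equation}\label{eq:remez}
 \|P_\sigma\|_n\le n^{0.01}\sup_F|P_\sigma|\qquad\text{whenever }F\subseteq B_n,\ |F|\ge|B_n|/2 .
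\end{equation}

\begin{lem}\label{lem:mixA}
Assumption A holds with $\kappa=1/5$ and $H_n$ of order $(\log n)^{d+1}$.
\end{lem}

\begin{proof}
Property (1) is clear. Property (2) holds because $\varrho_n-T(n)=(3-o(1))\sqrt{\log n}$.

The polynomials $P_G$ lie in a ball of radius $2n^{0.01}$ in a space of dimension at most $(m+1)^d$ with norm $\|\cdot\|_n$. By comparison of volumes, a maximal $n^{-4}$-separated subset of them has $\exp O((\log n)^{d+1})$ elements. By \eqref{eq:taylor}, the corresponding mixtures satisfy (3).

For (4), let $\sigma=G-G^\star$. Then $\int|g_\sigma|f_0=\int|f_G-f^\star|\le2h(f_G)$, while $f_0\ge(2\pi)^{-d/2}n^{-0.045}$ on $B_n$. By Markov's inequality, $|g_\sigma|\le n^{0.05}h(f_G)$ on at least half of $B_n$, for large $n$. Now \eqref{eq:taylor} and \eqref{eq:remez} give
$$
 \|f_G/f^\star-1\|_n\le n^{0.07}h(f_G)+n^{-19}.
$$
This is at most $n^{-0.4}$ when $h(f_G)^2\le40H_n/n$ and $n$ is large.
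\end{proof}

The next lemma shows that all sufficiently large orders make essentially the same forecasts. The moment matching in its proof is a standard device for normal mixtures \cite{GV01}.

\begin{lem}\label{lem:sat}
Let $Q_n=(\lfloor c\log n\rfloor+1)^d+1$. Then
$$
 \sup_n\sup_{q\ge Q_n}|L_n(q)-L_n(Q_n)|<\infty\quad\text{a.s.}
$$
\end{lem}

\begin{proof}
We use the above notation at time $t$. Almost surely, for large $t$, the points $X_1,\ldots,X_{t+1}$ lie in $E_t$, and every point of $B_t$ is within $(\log t)^{-3}$ of some $X_i\in B_t$ with $i\le t$. The first property follows from A(2) and the Borel--Cantelli lemma. For the second, cover $B_t$ by $(\log t)^{O(1)}$ subsets of diameter at most $(\log t)^{-3}$ and probability at least $t^{-0.1}$.

Fix such a $t$ and let $q,q'\ge Q_t$. Write $f=\hat f_{t,q}=f_G$ and $f'=\hat f_{t,q'}=f_{G'}$. By Carath\'eodory's theorem, some mixing distribution $G''$ with at most $Q_t$ atoms in $\{|\theta|\le T(t)\}$ has $P_{G''}=P_{(G+G')/2}$. By \eqref{eq:taylor}, $\ell_t(f_{G''})\ge\ell_t((f+f')/2)-t^{-18}$. As $f_{G''}$ competes with both $f$ and $f'$,
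$$
 \sum_{i=1}^t\log\cosh\Big(\frac12\log\frac{f(X_i)}{f'(X_i)}\Big)
 =\ell_t\Big(\frac{f+f'}2\Big)-\frac{\ell_t(f)+\ell_t(f')}2\le t^{-18}.
$$
Each term is nonnegative, so $|\log(f/f')(X_i)|=O(t^{-9})$ for all $i\le t$. With $\sigma=G-G'$, it follows that $|P_\sigma(X_i)|\le t^{-8}$ for large $t$. Kellogg's inequality now gives
$$
 \sup_{B_t}|P_\sigma|\le t^{-8}+m^2(\log t)^{-3}\sup_{B_t}|P_\sigma| ,
$$
so $\sup_{B_t}|P_\sigma|\le2t^{-8}$. By \eqref{eq:remez} and \eqref{eq:taylor}, $\|\log(f/f')\|_t\le t^{-7}$, and this bound applies at $X_{t+1}$. We sum over $t<n$, using $Q_t\le Q_n$. The finitely many early terms are bounded uniformly in $q$ by A(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
If $h(f_{G_j})\to0$, then $G_j\to G^\star$ weakly, as is seen by comparing characteristic functions. This is impossible if each $G_j$ has fewer than $q^\star$ atoms. If each has $q^\star$ atoms, then the weights and atoms converge to those of $G^\star$ after relabeling. Hence $q^\star$ is the order in the sense of section \ref{sec:path}, and $\{q^\star\}$ is stable.

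Choose $\theta_0$ distinct from the $\theta_i^\star$ with $|\theta_0|<\lim_nT(n)$, and consider the densities
$$
 (1-w)\sum_{i=1}^{q^\star}\pi_if_0(\cdot-\theta_i)+wf_0(\cdot-\theta_0),\qquad w\ge0,
$$
with $(\pi,\theta,w)$ near $(\pi^\star,\theta^\star,0)$. There are $k+1$ free parameters, where $k=q^\star(d+1)-1$. The derivatives of the log-density up to order three are bounded by $e^{K(1+|x|)}$ for some $K$. The scores are linearly independent, because $f_0(\cdot-\theta_0)$, the $f_0(\cdot-\theta_i^\star)$ and the first partial derivatives of the latter are linearly independent. So Lemma \ref{lem:asclt} applies.

The submodel $w=0$ has a $k$-dimensional linear tangent cone. By \eqref{eq:mleloc} and the first paragraph, its statistic $\Lambda_t^\rho$ equals $\Lambda_t(q^\star)$ for large $t$. The submodel $w\ge0$ lies in $\M_{q^\star+1}^t$ for large $t$. Its tangent cone is a half-space of $\R^{k+1}$, which has statistical dimension $k+\frac12$. Therefore, almost surely,
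$$
 \lim_{n\to\infty}\frac{A_n(q^\star)}{\log n}=\frac k2,\qquad
 \liminf_{n\to\infty}\frac{A_n(q^\star+1)}{\log n}\ge\frac k2+\frac14 .
$$
In view of Lemma \ref{lem:mixA}, the limit of $R_n(q^\star)/\log n$ follows from Theorem \ref{thm:main} and Corollary \ref{cor:lower}. Theorem \ref{thm:consist} gives the gap $1/4$ for the orders $q\le Q_n$, and Lemma \ref{lem:sat} extends it to all $q>Q_n$.
\end{proof}

\end{document}
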